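\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\eps}{\varepsilon}

\title{Almost-Everywhere Language Emptiness of\\ Two-Clock Parametric Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Language emptiness of parametric timed automata was recently shown undecidable for two clocks, even when the parameters are private, that is, each is compared with only one clock. We prove that for real-valued parameters this undecidability is confined to a set of measure zero. For two clocks and any number of private parameters, emptiness is decidable at every rationally independent valuation, and parameter synthesis can be solved for all but an arbitrarily small fraction of the parameter space. The same holds for shared parameters under a condition that covers all automata with strict guards. For private parameters we also determine the complexity. Apart from a small fraction of the valuations, a nonempty language has an accepting run of exponential length, and approximating the volume of the solution set is PSPACE-complete, like emptiness without parameters. The number of clocks is optimal: with three clocks and private parameters, volume $0$ cannot be distinguished from volume $1$.
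\end{abstract}

\section{Introduction}

Timed automata~\cite{AD} model real-time systems with known delays. Alur, Henzinger and Vardi~\cite{AHV} allowed unknown delays, written as parameters, and asked which parameter values make the language nonempty. We call such a valuation \emph{good} and any other valuation \emph{safe}. For integer parameters, the existence of a good valuation is decidable if only one clock is compared with parameters~\cite{AHV}, and Bene\v{s}, Bezd\v{e}k, Larsen and Srba~\cite{BBLS} extended this to continuous time. In discrete time it is also decidable for two such clocks and one parameter~\cite{BO,GH}. It is undecidable for three clocks and one parameter~\cite{BBLS}.

The case of two clocks and several parameters was open for over thirty years, until Tan and Wang~\cite{TW} proved it undecidable. Their automata consist of two independent timers. In particular, their parameters are \emph{private}: none is compared with both clocks.

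This result concerns the existence of one valuation with very special arithmetic properties. A designer usually wants a map of the parameter space that shows which regions work, and can accept that a tiny part of the map stays blank. We show that for two clocks such a map can be computed. Parameters are real-valued, and a valuation is \emph{generic} if it satisfies no nontrivial linear equation with integer coefficients. Our results, listed in Table~\ref{tab}, are as follows.
\begin{enumerate}
\item[(i)] For two clocks and any number of private parameters, emptiness is decidable at every generic valuation, and all but a fraction $\eps$ of a parameter box can be classified by finitely many polyhedra. This extends to the larger class of \emph{untied} automata, which contains all automata with strict guards.
\item[(ii)] For private parameters, all but a fraction $\eps$ of the box is classified correctly by inspecting runs of exponential length. Approximating the volume of the good valuations is PSPACE-complete.
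\item[(iii)] With three clocks no such approximation is possible, even for private parameters.
\end{enumerate}
The first result applies to \emph{every} two-clock automaton once the ratio of the clock speeds is treated as a further unknown (Corollary~\ref{cor:skew}). We do not settle the case of arbitrary shared parameters and exactly equal speeds.

\begin{table}[t]
\caption{Real-valued parameters. The results of this paper are in bold.}\label{tab}
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|c|c|c}
 & existence of a & emptiness at a & volume of good\\
 & good valuation & generic valuation & valuations up to $\eps$\\ \hline
2 clocks, private & undecidable~\cite{TW} & \textbf{decidable} & \textbf{PSPACE-complete}\\
2 clocks, untied & undecidable~\cite{TW} & \textbf{decidable} & \textbf{computable}\\
3 clocks, private & undecidable~\cite{TW} & \textbf{undecidable} & \textbf{not computable}
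\end{tabular}
\end{table}

\paragraph{Related work.}
For real-valued parameters the known results are mostly negative; see the survey~\cite{Andre}. Miller~\cite{Miller} proved undecidability for timed automata with irrational algebraic constants, and our three-clock reduction adapts his use of irrational constants to store counters. Doyen~\cite{Doyen} proved undecidability for strict guards, with more than two clocks in total. Positive results use monotonicity in the parameters, as for L/U automata~\cite{HRSV}, or guarantee completeness only at the integer points of a bounded domain~\cite{ALR}. Behavioural cartography~\cite{AF} covers the parameter space by polyhedra, with no general guarantee on the covered volume. Synthesis up to a prescribed volume is a standard problem for parametric Markov models~\cite{Junges}, from which we take the formulation.

Treating the difference of two clocks as a counter is due to Haase, Ouaknine and Worrell~\cite{HOW}. Over the reals this gives a nondeterministic relative of interval exchanges~\cite{Keane} and interval translation maps~\cite{BK}. Two ideas from that area enter our proofs. One is to follow an interval until a discontinuity splits it~\cite{Keane}, which Beck and Chen~\cite{BC} use quantitatively. The other is to perturb all translations in the same direction, as in the nondivergence theorem of Minsky and Weiss~\cite{MW}. Their theorems concern deterministic invertible systems, and we do not use them.

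\section{Definitions}

Fix $k\ge1$ parameters. A \emph{form} is an expression $f=n_0+\sum_p n_p\,p$ with integer coefficients, and its \emph{norm} is $\|f\|=\sum_p|n_p|$. The constant $n_0$ does not contribute to the norm. A \emph{bound} is a form with nonnegative coefficients. A \emph{guard} is a conjunction of constraints $u\bowtie a$, where $u$ is a clock, $a$ is a bound and ${\bowtie}\in\{<,\le,=,\ge,>\}$. Numbers are written in binary.

\begin{definition}[Parametric Timed Automaton]
A \emph{parametric timed automaton (PTA)} $A$ consists of finitely many locations, an initial location $\ell_0$, a set of accepting locations, and finitely many transitions between locations. Each transition carries a guard and a set of clocks to be reset.
\end{definition}

A \emph{valuation} $\gamma$ assigns a nonnegative real to each parameter. A run starts in $\ell_0$ with all clocks at $0$. It alternates real-valued delays, which increase all clocks equally, with transitions whose guards hold under $\gamma$. We write $\Lang_\gamma(A)\ne\emptyset$ and call $\gamma$ \emph{good} if some run enters an accepting location. Otherwise $\gamma$ is \emph{safe}. As in~\cite{BBLS}, action labels and invariants are omitted, since they are not needed for emptiness. A valuation is \emph{generic} if no nonzero form vanishes at it. Almost every valuation is generic.

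\begin{definition}
A PTA is
\begin{itemize}
\item \emph{private} if no parameter occurs in constraints on two different clocks;
\item \emph{open} if all its constraints are strict;
\item \emph{untied} if no parameter occurs both in a constraint $u\le a$ or $u=a$ and in a constraint $u'\ge b$ or $u'=b$ on a different clock $u'$.
\end{itemize}
\end{definition}
Private, open and L/U automata are all untied. In the following problems the input is a PTA $A$, an integer $U\ge1$ and a rational $\eps\in(0,1)$. We put $\Omega=[0,U]^k$ and normalise volume so that $\vol(\Omega)=1$. Polyhedra are given by strict or nonstrict rational linear inequalities.

\begin{problem}[Approximate Synthesis]
Compute finite unions of polyhedra $\Good,\Safe\subseteq\Omega$ with $\vol(\Good\cup\Safe)\ge1-\eps$ such that every valuation in $\Good$ is good and every generic valuation in $\Safe$ is safe.
\end{problem}

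\begin{problem}[Volume Approximation]
Compute a rational number within $\eps$ of the volume of the set of good valuations in $\Omega$.
\end{problem}

A small example shows why $\Safe$ refers to generic valuations. Two sensors transmit with periods $p$ and $q$, modelled by the loops $(x=p,\ x:=0)$ and $(y=q,\ y:=0)$. A collision is a transition with guard $x=p\wedge y=q$ into an accepting location. A positive valuation is good exactly when $p/q$ is rational. So almost every valuation is safe, although every open set contains good ones.

Similarly, the loop $(x=1,\ x:=0)$ followed by the guard $x=0\wedge y=q$ tests that $q$ is an integer. With such tests as a prefix, the undecidability theorem of~\cite{TW} carries over to private two-clock PTA with real-valued parameters.

\section{Undecidability for Three Clocks}

We reduce from the halting problem for two-counter machines~\cite{Minsky}. Their instructions either increment a counter, or test it for zero and decrement it if it is positive. Both counters start at zero.

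The automaton has clocks $x,y,w$ and parameters $p,q\in(0,1)$. Every location has a loop $(u=1,\ u:=0)$ for each clock $u$. These loops preserve the \emph{phase} $\varphi(u)\in\mathbb{R}/\mathbb{Z}$, the time of the last reset of $u$ modulo $1$. The other transitions are of three kinds.
\begin{itemize}
\item \emph{Advance.} $(x=p,\ x:=0)$ adds $p$ to $\varphi(x)$, and $(y=q,\ y:=0)$ adds $q$ to $\varphi(y)$.
\item \emph{Copy} $u'\gets u$. The transition $(u=0,\ u':=0)$ sets $\varphi(u')$ to $\varphi(u)$.
\item \emph{Test.} The guard $u=0\wedge u'=0$ can be passed only if $\varphi(u)=\varphi(u')$.
\end{itemize}
If each loop is taken whenever its clock reaches $1$, then every advance, every copy and every true test can be executed after a suitable delay. We say that the phases \emph{encode} $n$ if $\varphi(y)=\varphi(w)=\varphi(x)+np$.

\begin{lemma}\label{lem:gadget}
For integers $a,b\ge1$ and $0\le r<a$ there is a gadget $G(r,a,b)$ with the following property for all irrational $p,q\in(0,1)$. Entered with phases encoding $n$, it can be traversed iff $n=r+aj$ for some integer $j\ge0$, and every traversal ends with phases encoding $n'=r+bj$.
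\end{lemma}
\begin{proof}
The gadget has four stages.
\begin{enumerate}
\item Advance $x$ and $y$ $r$ times each. Then loop, advancing $x$ $a$ times and $y$ $b$ times per round, and exit by testing $\varphi(x)=\varphi(w)$. As $p$ is irrational, the exit is possible after $j$ rounds iff $n=r+aj$. Then $\varphi(y)=\varphi(w)+n'q$.
\item Execute $w\gets y$, $y\gets x$, $x\gets w$. Now $\varphi(x)=\varphi(w)=\varphi(y)+n'q$.
\item Loop, advancing $x$ and $y$ once per round, and exit by testing $\varphi(y)=\varphi(w)$. As $q$ is irrational, this takes exactly $n'$ rounds. Then $\varphi(x)=\varphi(w)+n'p$.
\item Execute $w\gets x$, $x\gets y$, $y\gets w$. Now the phases encode $n'$.\qed
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:three}
From a two-counter machine one can compute a private PTA with three clocks and two parameters such that, if the machine halts, all pairs of irrationals in $(0,1)^2$ are good, and otherwise none is. Hence it is undecidable whether the good valuations in $[0,1]^2$ have volume $0$ or $1$.
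\end{theorem}
\begin{proof}
Represent counter values $v_1,v_2$ by $n=2^{v_1}3^{v_2}$. One advance of $x$ followed by stage~4 encodes $n=1$. For the counter with prime $\pi\in\{2,3\}$, use $G(0,1,\pi)$ for an increment, $G(0,\pi,1)$ for a decrement, and a choice among the gadgets $G(r,\pi,\pi)$ with $0<r<\pi$ for a successful zero test. The location of the halting instruction is accepting. Lemma~\ref{lem:gadget} gives the claim.\qed
\end{proof}

\section{Decidability for Two Clocks}\label{sec:two}

Let $A$ have clocks $x$ and $y$, and let $\gamma\in\Omega$. We may assume that there is a single accepting location $\ell_f$ and that all transitions into it reset both clocks. Let $Q$ be the set of locations. Let $B\ge1$ bound the norms of all bounds, and let the integer $M$ exceed their values on $\Omega$. We often identify a form with its value at $\gamma$.

\paragraph{The Difference Automaton.}
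Let $X$ consist of $0$, $M$ and the bounds compared with $x$. Define $Y$ likewise for $y$. The forms $b-a$ with $a\in X$ and $b\in Y$ are \emph{marked}. The \emph{step bounds} are the elements of $X$, the negatives of the elements of $Y$, and $\pm3M$. Thus marked forms have norm at most $2B$ and step bounds have norm at most $B$.

A \emph{point} is a pair $(\ell,z)\in Q\times[-M,M]$. We write just $z$, and compare points only within one location. An \emph{edge} $(\ell,\ell',I,I',S)$ leads from $(\ell,z)$ to $(\ell',z')$ if $z\in I$, $z'\in I'$ and $z'-z\in S$. Here $I,I'$ are intervals with marked endpoints, and $S$ is a nonempty interval whose endpoints $\lambda\le\mu$ are step bounds. A set of edges is a \emph{difference automaton}, and its \emph{runs} are the sequences of points connected by edges.

\begin{lemma}\label{lem:diff}
There is a difference automaton with the following properties.
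\begin{enumerate}
\item $\Lang_\gamma(A)\ne\emptyset$ iff it has a run from $(\ell_0,0)$ to $(\ell_f,0)$. Such a run with $n$ edges yields an accepting run of $A$ with at most $n|Q|$ transitions.
\item It has polynomially many edges. The forms describing them depend only on the order of the marked values at $\gamma$.
\item If $\mu\in S$ and $\mu$ is not constant, then $\mu=a$ for a constraint $x\le a$ or $x=a$ of $A$, or $\mu=-b$ for a constraint $y\ge b$ or $y=b$. The same holds for $\lambda$ with the inequalities reversed.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut a run of $A$ after each transition that resets a clock. A cycle of transitions without resets can be replaced by a delay, so we may assume that each block has at most $|Q|$ transitions. Between blocks one clock is $0$, and the other may be truncated at $M$. Both are then determined by $z=y-x\in[-M,M]$.

Fix a block, and let $\xi$ be the value of $x$ just before its last transition. The value of $y$ is then $\xi+z$. Eliminate the times of the earlier transitions by comparing each lower bound on one of them with each upper bound on the same or a later one. This leaves constraints $\xi\bowtie a$, $\xi+z\bowtie b$ and $z\bowtie b-a$ with $a\in X$ and $b\in Y$, together with comparisons inside $X$ and inside $Y$. The constraints on $\xi$ and $\xi+z$ come from guards or from the nonnegativity of clocks, and they are nonstrict only if the original constraint is.

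If only $x$ is reset and $\xi+z\le M$, then $z'=\xi+z$. We obtain $z'-z\bowtie a$ and $z'\bowtie b$. If only $y$ is reset and $\xi\le M$, then $z'=-\xi$. We obtain $-z'\bowtie a$ and $z-z'\bowtie b$. In the remaining cases $z'$ is $0$, $M$ or $-M$, and we eliminate $\xi$ too. Missing bounds on $z'-z$ are replaced by $\pm3M$. Each case gives at most one edge. An edge is determined by two locations, six endpoints and their strictness, so there are polynomially many.\qed
\end{proof}

\paragraph{Cells and Links.}
The marked values divide $[-M,M]$, in each location, into open intervals called \emph{cells}. A cell that meets $I$ or $I'$ is contained in it. Each cell has a lower and an upper \emph{end}. The \emph{lower} and \emph{upper clearance} of an unmarked point are its distances to the ends of its cell. For an end $g$, let $E_\theta(g)$ be the set of points of its cell at distance less than $\theta$ from $g$. For a set $\Gamma$ of ends, put $E_\theta(\Gamma)=\bigcup_{g\in\Gamma}E_\theta(g)$. The number $m=2|Q||X||Y|$ bounds both the number of ends and the number of marked points.

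A \emph{move} is a step along an edge in which the \emph{displacement} $z'-z$ is only required to lie in $[\lambda,\mu]$. It is \emph{free} if $\lambda<z'-z<\mu$, and its \emph{slack} is the distance of $z'-z$ from $\{\lambda,\mu\}$. A \emph{path} is a sequence of moves. It is \emph{inner} if all its points are unmarked. It is a \emph{link} if its first and last points are marked and the others are not. The next lemma is the only place where we need $A$ to be untied.

\begin{lemma}\label{lem:links}
Let $A$ be untied and $\gamma$ generic, or let $A$ be open and $\gamma$ arbitrary. Let $L\ge(4B+1)(2M+1)|Q|$. Suppose that any two marked points joined by a link with a free move are joined by such a link of length at most $L$. If $\Lang_\gamma(A)\neq\emptyset$, then $A$ has an accepting run with at most $m|Q|L$ transitions.
\end{lemma}
\begin{proof}
Take a run from $(\ell_0,0)$ to $(\ell_f,0)$ without repeated points. It splits into at most $m$ links. It suffices to replace each of them, say from $c$ to $c'$, by a run of length at most $L$.

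Any link with a free move can be turned into a run of the same length. Move every other displacement with $\lambda<\mu$ slightly into $(\lambda,\mu)$, and let the free move absorb the difference. So we are done if some link from $c$ to $c'$ has a free move.

Otherwise our link cannot contain two moves with $\lambda<\mu$ of which one has displacement $\lambda$ and the other $\mu$. A small shift of the points between them would make both free. Hence all displacements equal their upper bounds $\mu_l$, or all equal their lower bounds. Consider the first case, the second being symmetric. If $A$ is open, all $\mu_l$ are constants by Lemma~\ref{lem:diff}(3). If $\gamma$ is generic, then $\sum_l\mu_l=c'-c$ is an identity of forms. By Lemma~\ref{lem:diff}(3) and untiedness, no parameter occurs in this sum with both signs. So $\sum_l\|\mu_l\|\le4B$, and at most $4B$ of the $\mu_l$ are nonconstant. Between these moves the points differ by integers and are distinct, so each such stretch has at most $(2M+1)|Q|$ points. The link itself therefore has length at most $L$.\qed
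\end{proof}

\begin{theorem}\label{thm:generic}
For untied PTA with two clocks and any number of parameters:
\begin{enumerate}
\item Approximate synthesis and volume approximation are computable.
\item Given rational approximations of arbitrary precision to a generic valuation $\gamma$, one can decide whether $\Lang_\gamma(A)=\emptyset$. The answer is the same for all generic valuations in a neighbourhood of $\gamma$.
\item If $A$ is open, then $\Safe$ can be chosen to contain only safe valuations, and emptiness is decidable at every real algebraic valuation.
\end{enumerate}
\end{theorem}
\begin{proof}[Idea]
Follow an interval along a path. It keeps its width until a marked point cuts it, and the remaining piece lies at an end of a cell. There are only $m$ ends, so the width has to drop at most $m$ times. Paths that carry an interval of known width can be shortened. The resulting bound on the length of runs depends only on how far finitely many forms are from zero. The full proof is in Appendix~\ref{app:generic}.\qed
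\end{proof}

\begin{corollary}\label{cor:skew}
Let $A$ be any PTA with two clocks, and let $A_s$ be $A$ with every bound on $x$ multiplied by $s>0$. This models a clock $x$ running at speed $1/s$. There is an algorithm that decides $\Lang_\gamma(A_s)=\emptyset$ for almost every $(\gamma,s)$, given by rational approximations.
\end{corollary}
\begin{proof}
Regard $s$ and the products $sp$ as new parameters, used only for $x$. The automaton becomes private. A nonzero form in $s$, the $sp$ and the $p$ is a nonzero polynomial in $(\gamma,s)$. So the new valuation is generic for almost every $(\gamma,s)$, and Theorem~\ref{thm:generic}(2) applies.\qed
\end{proof}

The proof of Theorem~\ref{thm:generic} raises the width to a power at each drop, so it does not give an exponential bound. For private automata we show that each drop usually costs only a fixed factor.

\begin{theorem}\label{thm:pspace}
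For a private two-clock PTA $A$ and for $U$ and $\eps$ as above, one can compute a number $L$, at most exponential in the size of this input, with the following property. Outside a subset of $\Omega$ of volume at most $\eps$, every good valuation has an accepting run with at most $L$ transitions. For fixed $A$ and $U$, the number $L$ is polynomial in $1/\eps$. Volume approximation for private two-clock PTA is solvable in polynomial space and is PSPACE-hard.
\end{theorem}
\begin{proof}[Idea]
Increase the parameters of $x$ and decrease those of $y$. All displacements then grow together, so a path that barely reaches a marked point passes it with a good margin. Colour each valuation by a polynomial number of facts about such margins. By a covering argument, most valuations can be perturbed by roughly any prescribed small amount without changing their colour. For these valuations a good margin must have been available before the perturbation. The full proof is in Appendix~\ref{app:pspace}.\qed
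\end{proof}

\section{Conclusion}

Exact emptiness is undecidable for two clocks with private parameters, but parameter synthesis for these automata can be carried out up to any prescribed volume. Approximating the volume of the solution set has the same complexity as emptiness without parameters. Both facts fail for three clocks. Theorem~\ref{thm:pspace} also tells a bounded model checker how deep it must search to classify all but a given fraction of the valuations.

The main remaining case is that of two clocks that are not untied. There a run can depend on an exact coincidence between two long chains of timeouts that persists when the parameters vary, so Lemma~\ref{lem:links} no longer applies. We also do not know the complexity of volume approximation for open automata, or whether our results extend to liveness.

\appendix

\section{Appendix: Proof of Theorem~\ref{thm:generic}}\label{app:generic}

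Fix $\gamma\in\Omega$ and put
\[
\delta(n)=\min\{|f(\gamma)| : \|f\|\le n,\ f(\gamma)\ne0\}\in(0,1].
\]
Every cell has length at least $\delta(4B)$, and $\mu-\lambda\ge\delta(4B)$ whenever $\lambda<\mu$. Call a number \emph{effective} if it is computed from $A$, $M$ and positive rational lower bounds on finitely many values $\delta(n)$. We will find an effective $L$ for Lemma~\ref{lem:links}.

We use two symmetries: \emph{reflection} $z\mapsto-z$, and \emph{reversal} of all edges. Each of them replaces $[\lambda,\mu]$ by $[-\mu,-\lambda]$. The lemmas below also hold for the reflected and reversed automata, with the same proofs.

\subsection{Shortening Inner Paths}

A \emph{corridor of width $\theta$} is a sequence $W_0,\dots,W_n$ of open intervals of length $\theta$, each inside a cell, such that $W_l=W_{l-1}+s_l$ and some edge allows the move with displacement $s_l$ from every point of $W_{l-1}$. For $0<\theta\le1$ put $N(\theta)=|Q|\lceil4M/\theta\rceil$.

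\begin{lemma}\label{lem:corridor}
Let $N=N(\theta)$ and let $\Lambda(\theta)$ be an integer that is at least $12N^2/\min(\theta,\delta(2NB))$. In a corridor of width $\theta$, every point of $W_n$ is reachable from $W_0$ by an inner path of length at most $\Lambda(\theta)$.
\end{lemma}
\begin{proof}
Put $d=\frac12\min(\theta,\delta(2NB))$ and $V_l=W_0\cup\dots\cup W_l$. Let $D_l$ be least such that every point of $V_l$ is reachable from $W_0$ by an inner path of length at most $D_l$. Then $D_0=0$ and $D_{l+1}\le D_l+1$. We claim that $D_j\le D_i+2N$ whenever $i<j$ and $V_j\setminus V_i$ has total length less than $d$.

Call the points of $V_j\setminus V_i$ \emph{new}. The set $V_i$ has at most $N$ components, hence at most $2N$ endpoints. Each $W_l$ with $l\le j$ meets $V_i$, because $\theta>d$. So every new point is at distance less than $d$ from one of these endpoints.

Let $z\in W_l$ be new, where $i<l\le j$, and let $[\lambda_l,\mu_l]$ belong to the $l$-th edge. Every point of the nonempty set $P=W_{l-1}\cap[z-\mu_l,z-\lambda_l]$ has a move to $z$. If $P$ does not meet $V_i$, then it consists of new points, so $P\ne W_{l-1}$. In that case $P$ contains $z-\mu_l$ or $z-\lambda_l$. Tracing backwards in this way, we find a path from $V_i$ to $z$ in which all points but the first are new and all displacements but the first are step bounds. Erase its loops. If it still had $2N+1$ new points, two of the first $2N+1$ would be near the same endpoint. They would be distinct, less than $2d\le\delta(2NB)$ apart, and differ by a form of norm at most $2NB$. This is impossible, which proves the claim.

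Now cut $0,\dots,n$ greedily into blocks, ending a block as soon as $V_l$ has gained length $d$. There are at most $N/d+1$ blocks, and $D_l$ grows by at most $2N+1$ in each. Hence $D_n\le6N^2/d$.\qed
\end{proof}

Say that inner paths are \emph{$(\eta,L)$-short} if, whenever an inner path leads from $z$ to $z'$, an inner path of length at most $L$ leads to $z'$ from some point of the cell of $z$ at distance less than $\eta$ from $z$. For an open subinterval $J$ of a cell, let $J_n$ be the set of points reachable from $J$ by inner paths of length at most $n$.

\begin{lemma}\label{lem:short}
For every rational $\eta>0$ there is an effective $L$ such that inner paths are $(\eta,L)$-short.
\end{lemma}
\begin{proof}
Choose an integer $r>2/\eta$. Given $z$, take an open interval of length $2/r$ that contains $z$ and has endpoints in $\frac1r\mathbb{Z}$, and let $J$ be its intersection with the cell of $z$. Then $J_n$ is a finite union of open intervals. Each endpoint is a marked value or a multiple of $1/r$, plus at most $n$ step bounds. Two distinct numbers of this kind differ by at least $\delta(r(2n+4)B)/r$. Let $\sigma(n)$ be an effective positive lower bound on this quantity.

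Let $\Gamma(n)$ be the set of ends $g$ such that $J_n$ contains $E_\theta(g)$ for some $\theta>0$. For such an end, $J_n$ contains $E_{\sigma(n)}(g)$. Put $n_0=0$ and $n_{j+1}=n_j+\Lambda(\sigma(n_j))+1$. The sets $\Gamma(n_j)$ increase, so $\Gamma(n_j)=\Gamma(n_{j+1})$ for some $j\le m$. Put $\theta=\sigma(n_j)$.

We show by induction that every point of an inner path from $z$ lies in the last interval of a corridor of width $\theta$ that starts inside $J_{n_j}$. This holds for $z$, since $J$ has length at least $\theta$. Suppose that the corridor ends in $W$ and the next displacement is $s$. If $W+s$ lies in the cell of the next point, extend the corridor. Otherwise $W+s$ meets that cell in a set $E_\rho(g)$ with $0<\rho<\theta$. By Lemma~\ref{lem:corridor} this set lies in $J_{n_{j+1}}$. Hence $g\in\Gamma(n_j)$ and $E_\theta(g)\subseteq J_{n_j}$, and we start a new corridor at $E_\theta(g)$.

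By Lemma~\ref{lem:corridor}, the whole path lies in $J_{n_{j+1}}$. So $L=n_{m+1}$ suffices.\qed
\end{proof}

\subsection{Finding a Move with Large Slack}

Lemma~\ref{lem:short} changes the starting point of a path. We will compensate for this with a move of large slack.

Let $c,c'$ be marked points and let $e$ be an edge with $\lambda<\mu$. Let $R=R(c)$ consist of $c$ and all points reachable from $c$ by a path whose points after the first are unmarked. Define $R'=R'(c')$ in the same way in the reversed automaton. A \emph{bridge} for $(c,e,c')$ is a free move along $e$ from $R$ to $R'$. So bridges are exactly the free moves of links from $c$ to $c'$.

\begin{lemma}\label{lem:assemble}
Suppose that $(c,e,c')$ has a bridge of slack at least $3\eta$, and that inner paths are $(\eta,L)$-short in the automaton and in its reversal. Then some link from $c$ to $c'$ with a free move has length at most $2L+3$.
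\end{lemma}
\begin{proof}
Let $z_0,\dots,z_n$ be a link with this bridge from $z_h$ to $z_{h+1}$. If $h+1<n$, shorten $z_{h+1},\dots,z_{n-1}$, keeping $z_{n-1}$ fixed. If $h>0$, shorten $z_1,\dots,z_h$ in the reversal, keeping $z_1$ fixed. Each of $z_h,z_{h+1}$ changes by less than $\eta$ within its cell, so the bridge remains free.\qed
\end{proof}

The next lemma describes the situation in which all bridges have small slack.

\begin{lemma}\label{lem:tight}
Let $0<\theta_0\le\delta(4B)/4$ and $0<\theta_{j+1}\le\theta_j/100$ for $j\le2m$. Suppose that $(c,e,c')$ has bridges, all of slack less than $\theta_{2m+1}$. Then, possibly after reflection, there are $j\le2m$, a link $z_0,\dots,z_n$ from $c$ to $c'$ with a bridge from $z_h$ to $z_{h+1}$, indices $i\le h<i'$, and marked points $a,a'$ with the properties below. We write $\theta=\theta_j$ and $\theta'=\theta_{j+1}$, and $\mu_l$ is the upper step bound of the move into $z_l$.
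\begin{enumerate}
\item[(a)] For $i<l\le h$, the upper clearance of $z_l$ is at least $\theta/2$, and $R$ misses $z_l+[\theta',\theta/2)$. For $h<l<i'$, the lower clearance of $z_l$ is at least $\theta/2$, and $R'$ misses $z_l-[\theta',\theta/2)$.
\item[(b)] Either $i=0$ and $a=c$, or $a$ is the upper end of the cell of $z_i$ and $R$ meets $(a-\theta',a)$. Either $i'=n$ and $a'=c'$, or $a'$ is the lower end of the cell of $z_{i'}$ and $R'$ meets $(a',a'+\theta')$.
\item[(c)] For $i\le l\le h$, the number $w_l=a+\mu_{i+1}+\dots+\mu_l$ satisfies $0\le w_l-z_l<2\theta'$. For $h<l\le i'$, the number $w_l=a'-\mu_{l+1}-\dots-\mu_{i'}$ satisfies $0\le z_l-w_l<2\theta'$. Moreover,
\[
0<f:=a+\mu_{i+1}+\dots+\mu_{i'}-a'<5\theta'.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For each end, take the infimum of its distances to the points of $R$ in its cell, and likewise for $R'$. These are at most $2m$ numbers, so for some $j\le2m$ none of them lies in $[\theta_{j+1},\theta_j)$. Take a link containing a bridge. After reflection we may assume that $0<\mu-(z_{h+1}-z_h)<\theta'$. Since $\mu-\lambda\ge4\theta$, we have:
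\begin{quote}
$(*)$ If $h>0$, no point of $R$ in the cell of $z_h$ lies in $z_h+[\theta',\theta/2)$.
\end{quote}
Indeed, such a point would give a bridge to $z_{h+1}$ of slack at least $\theta'$.

Let $i$ be the last index in $1,\dots,h$ with upper clearance less than $\theta/2$, or $0$ if there is none. Define $a$ as in (b). The choice of $j$ gives the claim about $R$ in (b). If $R$ contained $z_l+s$ with $i<l\le h$ and $s\in[\theta',\theta/2)$, the original displacements would lead from it to $z_h+s$ without leaving the cells. This contradicts $(*)$, so (a) holds for $R$.

The differences $w_l-z_l$ are nonnegative and nondecreasing for $i\le l\le h$. Suppose that $w_h-z_h\ge2\theta'$; in particular $h>0$. By (b) there is $y\in R$ with $z_i\le y\le a$ and $a-y<\theta'$. Put $s=y-z_i<\theta/2$. Start at $y$ and follow the same edges, raising displacements towards their upper bounds. The shift relative to $z_l$ is then nondecreasing, and its final value can be anything from $s$ to $w_h-z_h-(a-y)>\theta'$. Choose the final value $\max(s,\theta')<\theta/2$. All points stay in their cells, which contradicts $(*)$. Hence $w_h-z_h<2\theta'$.

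The statements about $i'$, $a'$ and $R'$ follow by applying both symmetries. Finally,
\[
f=(w_h-z_h)+\bigl(\mu-(z_{h+1}-z_h)\bigr)+(z_{h+1}-w_{h+1})
\]
lies in $(0,5\theta')$.\qed
\end{proof}

\begin{lemma}\label{lem:slack}
There is an effective $\sigma>0$ such that every triple $(c,e,c')$ with a bridge has a bridge of slack at least $\sigma$.
\end{lemma}
\begin{proof}
Choose effective numbers $\theta_j$ as in Lemma~\ref{lem:tight} that also satisfy $5\theta_{j+1}\le\delta((2N(\theta_j)+5)B)$. Put $\sigma=\theta_{2m+1}$. Suppose that the claim fails, apply Lemma~\ref{lem:tight}, and let $N=N(\theta)$.

List the values $w_l$ for $i<l\le h$, together with their locations, and erase the loops of this list. Suppose that more than $N$ entries remain. Among the first $N+1$, two have the same location and come from points $z_l,z_{l'}$ less than $\theta/2$ apart. By (a) these points are less than $\theta'$ apart, so $|w_l-w_{l'}|<3\theta'\le\delta(NB)$ by (c). But $w_l-w_{l'}$ is a nonzero value of a form of norm at most $NB$, a contradiction.

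So $w_h$ equals $a$ plus at most $N$ step bounds. Symmetrically, $w_{h+1}$ equals $a'$ minus at most $N$ step bounds. Then $f$ is the value of a form of norm at most $(2N+5)B$, which contradicts $0<f<5\theta'$.\qed
\end{proof}

\subsection{The Algorithms}

Lemmas~\ref{lem:slack}, \ref{lem:short}, \ref{lem:assemble} and~\ref{lem:links} give an effective $L$ such that a good valuation $\gamma$ has an accepting run with at most $L$ transitions. This holds for generic $\gamma$, and for all $\gamma$ if $A$ is open.

Let $G_L$ be the set of valuations that have an accepting run with at most $L$ transitions. A fixed sequence of transitions imposes difference constraints on their times, and solvability depends only on the signs of the weights of simple cycles. So $G_L\cap\Omega$ is a computable finite union of polyhedra, defined by the signs of forms of norm at most $(L+1)B$.

For item 2, choose $U$ larger than all coordinates of $\gamma$. At a generic valuation, approximations yield strict lower bounds on each $\delta(n)$ and the sign of each form. So we can compute $L$ and test whether $\gamma\in G_L$. The finitely many bounds and signs used remain valid near $\gamma$. At an algebraic valuation these data are also computable, which gives the second part of item 3.

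For item 1, put
\[
\Delta(n)=\eps/(3n)^{k+2}.
\]
There are at most $(3n)^k$ nonzero linear parts of norm at most $n$, and each is uniformly distributed modulo $1$ on $\Omega$. Since $\sum_n2(3n)^k\Delta(n)<\eps/2$, the following holds outside a set of volume $\eps/2$:
\begin{equation}\label{eq:dioph}
|f(\gamma)|\ge\Delta(n)\quad\text{for all $n\ge1$ and all nonzero forms $f$ with $\|f\|\le n$.}
\end{equation}
Compute $L$ using $\Delta(n)$ as the lower bound on $\delta(n)$. Let $\Omega'\subseteq\Omega$ be the set on which \eqref{eq:dioph} holds for the finitely many $n$ that were used. It is a finite union of polyhedra of volume at least $1-\eps/2$. Output $\Good=G_L\cap\Omega$ and $\Safe=\Omega'\setminus G_L$. The volume of $\Good$ solves volume approximation. If $A$ is open, the bound $L$ is valid throughout $\Omega'$, which gives the first part of item 3.\qed

\section{Appendix: Proof of Theorem~\ref{thm:pspace}}\label{app:pspace}

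Let $A$ be private. Define $v\in\{1,-1\}^k$ by $v(p)=1$ if $p$ is compared with $x$, and $v(p)=-1$ otherwise. Replacing $\gamma$ by $\gamma+tv$ adds exactly $t\|\mu\|$ to each step bound $\mu$, and changes each marked value by at most $2B|t|$. After one reflection or reversal, the same holds with $-v$. We prove versions of Lemmas~\ref{lem:short} and~\ref{lem:slack} with exponential bounds for most valuations.

\subsection{Typical Valuations}

For a number $K$ chosen below, put
\[
H=100KB,\qquad\theta_0=\Delta(H+4B)/4,\qquad\theta_{j+1}=\theta_j/(100K)\quad(0\le j\le3m+2).
\]
When $j$ is understood, we write $\theta=\theta_j$ and $\theta'=\theta_{j+1}$. For ends $g,g'$, write $g\Rightarrow g'$ if a corridor of width $\theta'$ starts inside $E_\theta(g)$ and has last interval $E_{\theta'}(g')$.

The \emph{colour} of a generic valuation in $\Omega$ records the order of the marked values. This order identifies cells, ends and edges across valuations. For every $j\le3m+2$, the colour also records:
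\begin{enumerate}
\item[(C1)] the relation $\Rightarrow$, in the automaton and in its reversal;
\item[(C2)] for every marked $c$ and every end $g$, whether $R(c)$ meets $E_{\theta'}(g)$ and whether it meets $E_{\theta/3}(g)\setminus E_{10\theta'}(g)$, and the same for $R'(c)$;
\item[(C3)] for every $(c,e,c')$, whether there is a bridge of slack at least $\theta'$.
\end{enumerate}
The number of colours is at most some $C=2^{\mathrm{poly}(|A|)}$ that does not depend on $K$. We put $K=\lceil24\cdot2^kC/\eps\rceil$.

A generic $\gamma\in\Omega$ is \emph{recurrent} if, for every rational $r$ with $0<|r|\le1/K$, there is $t$ between $r$ and $Kr$ such that $\gamma+tv$ is a generic valuation in $\Omega$ of the same colour. It is \emph{typical} if it is recurrent and satisfies~\eqref{eq:dioph}.

\begin{lemma}\label{lem:typical}
The typical valuations have volume at least $1-\eps$.
\end{lemma}
\begin{proof}
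Each colour class is a Borel set, because each recorded fact is a countable union of conditions in linear real arithmetic. For each $r$, the valuations of a class that fail for $r$ form the complement, within that class, of a projection of a Borel set. So all sets below are Lebesgue measurable.

Fix a colour, a sign of $r$, and a line in direction $v$. Parametrise the line by the first coordinate $s\in[0,U]$, and assume by symmetry that the chosen sign corresponds to increasing $s$. Let $Z$ be the set of $s$ of this colour, and let $F\subseteq Z$ be a compact set of points that fail for this sign. Each $s\in F$ has some $r\in(0,1/K]$ such that $Z$ misses $[s+r,s+Kr]$. So $Z$ occupies at most a fraction $2/K$ of the interval $(s-r,s+Kr)$. Finitely many of these intervals cover $F$, and we can choose them so that no point lies in more than two. Their total length is at most $2(U+2)\le6U$, so $F$ has measure at most $12U/K$. By inner regularity, the same bound holds for all failing points on the line.

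The lines that meet $\Omega$ are indexed by a box of measure $(2U)^{k-1}$. Summing over colours and signs, the nonrecurrent valuations have volume at most $12\cdot2^kC/K\le\eps/2$. Condition~\eqref{eq:dioph} excludes at most a further $\eps/2$.\qed
\end{proof}

From now on $\gamma$ is typical. In particular, $4\theta_0\le\delta(H+4B)$.

\begin{lemma}\label{lem:shift}
Fix $j\le 3m+2$. Let $a,a'$ be marked and let $\mu_1,\dots,\mu_n$ be step bounds with $0<|a+\sum_l\mu_l-a'|\le2\theta_0$ at $\gamma$. Then there is $\gamma'$ of the same colour such that, on passing from $\gamma$ to $\gamma'$, no step bound decreases, $\sum_l\mu_l$ increases by an amount in $[20\theta',\theta/5]$, and every marked value changes by less than $\theta'/2$.
\end{lemma}
\begin{proof}
Put $T=\sum_l\|\mu_l\|$. The form $a+\sum_l\mu_l-a'$ has norm at most $T+4B$. Its absolute value is positive and less than $\delta(H+4B)$, so $T>H$. Apply recurrence with $r=20\theta'/T$, and let $\gamma'=\gamma+tv$. Then $20\theta'\le tT\le20K\theta'=\theta/5$, and $2Bt<2B\theta/(5H)<\theta'/2$.\qed
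\end{proof}

\subsection{Shortening Inner Paths}

The following lemma says that a path which comes close to a new end gives a corridor to a new end, losing only the factor $\theta/\theta'$ in width.

\begin{lemma}\label{lem:near}
Fix $j\le3m+2$ and a set $\Gamma$ of ends. Let $z_0,\dots,z_n$ be an inner path with $z_0\in E_\theta(g)$, where $g\in\Gamma$. Suppose that no later point lies in $E_\theta(\Gamma)$ and that some later point has a clearance less than $3\theta'$. Then $g\Rightarrow g''$ for some $g''\notin\Gamma$.
\end{lemma}
\begin{proof}
Cut the path at the first such later point. Then $z_n\in E_{3\theta'}(g')$ for an end $g'\notin\Gamma$, and both clearances of $z_1,\dots,z_{n-1}$ are at least $3\theta'$. By reflection, assume that $z_0$ is not below the midpoint of $E_\theta(g)$. Let $a,a'$ be the marked forms at $g,g'$, and let $u\in\{a,a+\theta\}$ be the upper endpoint of $E_\theta(g)$. Put $w_l=u+\mu_1+\dots+\mu_l$, where $\mu_l$ is the upper step bound of the $l$-th move. The differences $w_l-z_l$ are positive and nondecreasing.

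We look for a valuation $\gamma'$ of the same colour, at which every marked value has changed by less than $\theta'/2$, and for numbers $y_0,\dots,y_n$. At $\gamma'$, each $y_l-y_{l-1}$ should lie in $[\lambda_l,\mu_l]$, the interval $(y_0-\theta/2,y_0)$ should lie in $E_\theta(g)$, and
\begin{equation}\label{eq:y}
-\theta'\le y_l-z_l\le\theta/4\quad(0\le l\le n),\qquad y_n-z_n\ge6\theta'.
\end{equation}

If $w_n-z_n\ge6\theta'$, take $\gamma'=\gamma$ and $y_l=\min(w_l,z_l+6\theta')$. Otherwise $|w_n-a'|<9\theta'$, so $f=a+\sum_l\mu_l-a'$ satisfies $|f|\le2\theta_0$. If $f\ne0$, take $\gamma'$ from Lemma~\ref{lem:shift} and let $y_l$ be the value of $w_l$ at $\gamma'$. Then $y_l-z_l$ lies in $(-\theta'/2,\ \theta/5+7\theta')$ and $y_n-z_n>19\theta'$, so \eqref{eq:y} holds.

If $f=0$, we conclude directly. In this case $u=a$ and $w_n=a'$. Since $\gamma$ is generic and $A$ is private, $\sum_l\|\mu_l\|=\|a'-a\|\le4B$. So each $w_l$ differs from each marked value by $0$ or by at least $\delta(8B)\ge4\theta_0$. The interval $(w_l-\theta,w_l)$ therefore contains no marked value, and it contains $z_l$. Hence the intervals $(w_l-\theta',w_l)$ form a corridor that shows $g\Rightarrow g'$.

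In the other cases we work at $\gamma'$ with the intervals $Y_l=(y_l-\theta/2,y_l)$. Let $C_l$ be the cell at $\gamma'$ that corresponds to the cell of $z_l$. We have $Y_0\subseteq C_0$. On the other hand, \eqref{eq:y} gives $Y_n\supseteq(z_n-\theta/4,z_n+6\theta')$, which contains $a'$, so $Y_n\not\subseteq C_n$. Let $l\ge1$ be least with $Y_l\not\subseteq C_l$. Then $Y_l$ extends beyond an end $g''$ of $C_l$. Let $b$ be the value of this end at $\gamma'$. By \eqref{eq:y}, at $\gamma$ this end is at distance less than $\theta$ from $z_l$, so $g''\notin\Gamma$.

We check that $Y_l\supseteq E_{\theta'}(g'')$. If $g''$ is the upper end, then $y_l-\theta/2\le z_l-\theta/4<b-\theta'$. If it is the lower end and $l<n$, then $y_l\ge z_l-\theta'>b+\theta'$, because the lower clearance of $z_l$ is at least $3\theta'$. If it is the lower end and $l=n$, then $y_n\ge z_n+6\theta'>b+\theta'$.

Translating $E_{\theta'}(g'')$ back through $Y_{l-1},\dots,Y_0$ gives $g\Rightarrow g''$ at $\gamma'$. By (C1), this also holds at $\gamma$.\qed
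\end{proof}

Let $\Lambda$ be the largest of the numbers $\Lambda(\theta_j)$ for $j\le3m+3$, computed with $\Delta$ in place of $\delta$. Put $\eta=\theta_{2m+2}$.

\begin{lemma}\label{lem:short2}
Inner paths are $(\eta,(m+1)\Lambda)$-short, in the automaton and in its reversal.
\end{lemma}
\begin{proof}
Consider an inner path from $z$. Let $J$ be the set of points of the cell of $z$ at distance less than $\eta$ from $z$. For $0\le i\le m+1$, let $\Gamma_i$ be the set of ends $g$ with $E_{\theta_{2m+2+i}}(g)\subseteq J_{i\Lambda}$. These sets increase, so $\Gamma_i=\Gamma_{i+1}=:\Gamma$ for some $i\le m$. Put $j=2m+2+i$. Lemma~\ref{lem:corridor} gives:
\begin{quote}
$(**)$ If a corridor of width $\theta'$ starts inside $J_{i\Lambda}$ and has last interval $E_{\theta'}(g)$, then $g\in\Gamma$.
\end{quote}

Suppose that the path visits $E_\theta(\Gamma)$, and let its last visit be in $E_\theta(g)\subseteq J_{i\Lambda}$. By Lemma~\ref{lem:near} and $(**)$, all later points have both clearances at least $3\theta'$. So the rest of the path runs inside a corridor of width $\theta'$ that starts in $E_\theta(g)$. It therefore ends in $J_{(i+1)\Lambda}$.

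Now suppose that the path avoids $E_\theta(\Gamma)$. An end of the cell of $z$ at distance less than $\theta$ from $z$ would belong to $\Gamma_0\subseteq\Gamma$. So there is no such end, and $(z-\theta/2,z+\theta/2)\subseteq J$. Translate this interval along the path. If some translate is not contained in the cell of its centre, the first such translate contains $E_{\theta'}(g)$ for an end $g$ at distance less than $\theta/2$ from the centre. Then $g\in\Gamma$ by $(**)$, so the path visits $E_\theta(\Gamma)$, a contradiction. Hence the translates form a corridor, and the path ends in $J_\Lambda$.\qed
\end{proof}

\subsection{Finding a Move with Large Slack}

\begin{lemma}\label{lem:slack2}
Every triple $(c,e,c')$ with a bridge has a bridge of slack at least $\theta_{2m+1}$.
\end{lemma}
\begin{proof}
Suppose not, and use the notation of Lemma~\ref{lem:tight}. In each case below we obtain a valuation $\gamma'$ from Lemma~\ref{lem:shift}. By (b) and (C2), at $\gamma'$ there is $y_i\in R$ with $0\le a-y_i<\theta'$. It equals $c$ if $i=0$, and otherwise lies in the cell corresponding to that of $z_i$. Put $y_l=y_{l-1}+\mu_l$, evaluated at $\gamma'$. For all $l\le h$ such that $\mu_{i+1},\dots,\mu_l$ belong to the sum used in Lemma~\ref{lem:shift}, (c) gives
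\[
-\tfrac32\theta'<y_l-z_l<\tfrac52\theta'+\theta/5 .
\]
By (a), such a point $y_l$ with $l>i$ lies in the cell corresponding to that of $z_l$, provided that the lower clearance of $z_l$ is at least $3\theta'$.

\emph{Case 1: some $z_l$ with $i<l\le h$ has lower clearance less than $3\theta'$.}
Take the first such $l$. Let $g$ be the lower end of its cell and $b$ the marked form there. Then $0<w_l-b<5\theta'$ at $\gamma$, and we apply Lemma~\ref{lem:shift} to $a+\mu_{i+1}+\dots+\mu_l-b$. At $\gamma'$, the points $y_i,\dots,y_{l-1}$ are in $R$, and
\[
18\theta'<y_l-b<\theta/5+6\theta'<\theta/3 .
\]
So $R$ meets $E_{\theta/3}(g)\setminus E_{10\theta'}(g)$ at $\gamma'$. By (C2), it also does so at $\gamma$. This gives a point of $R$ in $z_l+(7\theta',\theta/3)$, contradicting (a).

\emph{Case 2: some $z_l$ with $h<l<i'$ has upper clearance less than $3\theta'$.}
This is Case~1 after applying both symmetries.

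\emph{Case 3: neither holds.}
Apply Lemma~\ref{lem:shift} to the form $f$ of (c). At $\gamma'$ we obtain $y_h\in R$ as above. Symmetrically, we start from $y_{i'}\in R'$ with $0\le y_{i'}-a'<\theta'$, subtract the upper step bounds, and obtain $y_{h+1}\in R'$. At $\gamma'$ we have
\[
\mu-(y_{h+1}-y_h)=f-(a-y_i)-(y_{i'}-a')\in(17\theta',\theta/4).
\]
Also $\mu-\lambda\ge4\theta_0-\theta'$ there, since $\mu-\lambda$ is a difference of marked values or is at least $2M$. So $(y_h,y_{h+1})$ is a bridge of slack at least $\theta'$ at $\gamma'$. By (C3), such a bridge exists at $\gamma$. This is a contradiction, because $\theta'\ge\theta_{2m+1}$.\qed
\end{proof}

\subsection{Run Length and Complexity}

Since $3\eta\le\theta_{2m+1}$, Lemmas~\ref{lem:slack2}, \ref{lem:short2}, \ref{lem:assemble} and~\ref{lem:links} show that every typical good valuation has an accepting run with at most
\[
L=m|Q|\cdot\max\bigl\{2(m+1)\Lambda+3,\ (4B+1)(2M+1)|Q|\bigr\}
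\]
transitions. The numbers $K$, $1/\theta_{3m+3}$, $\Lambda$ and $L$ are at most exponential in the input size, and polynomial in $1/\eps$ for fixed $A$ and $U$. Together with Lemma~\ref{lem:typical}, this proves the first part of the theorem.

To approximate the volume, compute $L$ for $\eps/2$. It remains to approximate $\vol(G_L\cap\Omega)$ within $\eps/2$. Membership in $G_L$ depends only on the signs of forms of norm at most $(L+1)B$, and at most exponentially many of these vanish somewhere in $\Omega$. Divide $\Omega$ into $D^k$ equal cubes. A hyperplane meets a fraction $O(k/D)$ of them. So for a suitable exponential $D$, membership in $G_L$ is constant on all but a fraction $\eps/2$ of the cubes.

It therefore suffices to count the cubes whose centre lies in $G_L$. At a centre, clearing denominators gives an ordinary timed automaton of polynomial size. We search its region graph~\cite{AD} with a binary counter for the number of transitions. This test and the count both take polynomial space.

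Finally, emptiness of two-clock timed automata without parameters is PSPACE-hard~\cite{FJ}. With an unused parameter added, such an automaton is private, and its good valuations have volume $0$ or $1$. Hence volume approximation is PSPACE-hard already for $\eps=1/3$.\qed

\end{document}
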